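\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{exam}[prop]{Example}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\rH{{\rm H}}
\def\rK{{\rm K}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Cl{{\rm Cl}}
\def\ra{\rightarrow}

\begin{document}

\title{Brauer groups and projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function field of dimension at least three over an uncountable
algebraically closed field is determined, up to purely inseparable extensions,
by its Brauer group together with the index function.
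It suffices to know the $\ell$-torsion subgroup and its classes of index $\ell$,
for one prime $\ell$ different from the characteristic.
\end{abstract}


\maketitle

\section{Introduction}
\label{sect:intro}

How small can an invariant of a field be and still determine the field?
For function fields $K$ of dimension $\ge 2$ over algebraically closed fields,
Bogomolov \cite{B} proposed that the maximal pro-$\ell$ quotient of class two
of the absolute Galois group $G_K$ should suffice.
Over $\bar{\F}_p$, this was established by Bogomolov and Tschinkel \cite{BT-higher}
and by Pop \cite{pop}.
Parallel results for Milnor $\rK$-groups are in \cite{BT-milnor}, \cite{CP}, \cite{topaz};
the role of projective geometry in both theories is explained in \cite{BT}.
The strongest result in this direction is recent \cite{OAI}:
over any algebraically closed field of characteristic $\neq\ell$,
the perfect closure $K^i$ is determined by the product
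\begin{equation}
\label{eqn:product}
\rK_1(K)/\ell\times \rK_1(K)/\ell\ra \rK_2(K)/\ell .
\end{equation}

Each of these theorems starts from the multiplicative group, or from its dual,
and uses information in degree two to put a geometry on it.
Here we show that, in dimension $\ge 3$, {\em the group in degree one can be discarded}.
By the theorem of Merkurjev--Suslin \cite{MS}, the target of \eqref{eqn:product}
is, after a choice of a primitive $\ell$-th root of unity, the $\ell$-torsion in the Brauer group,
$$
B(K):=\Br(K)[\ell]=\rH^2(G_K,\mu_\ell)\simeq \rK_2(K)/\ell.
$$
It does not change when $K$ is replaced by $K^i$.
Taken alone, it is just an $\F_\ell$-vector space. We add one subset, the cone
$$
S(K)\subset B(K)
$$
of classes of index $\le \ell$, i.e., of Severi--Brauer varieties of dimension $\ell-1$.
It contains the {\em symbols}, the values of \eqref{eqn:product}.

\begin{thm}
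\label{thm:main}
Let $K$ and $L$ be function fields of dimension $\ge 3$ over uncountable
algebraically closed fields $k$ and $l$, of characteristic $\neq \ell$. Let
$$
\psi: B(L)\ra B(K)
$$
be an isomorphism of abelian groups such that $\psi$ and $\psi^{-1}$ take symbols
to classes of index $\le\ell$; this holds, in particular, if $\psi(S(L))=S(K)$.
Then there exist an isomorphism of fields $\phi:L^i\ra K^i$, with $\phi(l)=k$,
and an $\epsilon\in\F_\ell^\times$ such that
$$
\psi=\epsilon\cdot\phi_*.
$$
The isomorphism $\phi$ is unique, up to powers of Frobenius in positive characteristic.
\end{thm}

For example, the function field of a complex threefold is determined by the
set of conics over it, regarded as a subset of the Brauer group.
The hypothesis also covers the cone of symbols in $\rK_2(K)/\ell$, and the cone
of classes of projective representations $G_K\ra {\rm PGL}_\ell(k)$; we do not need to know
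whether algebras of prime degree are cyclic.

\begin{coro}
\label{coro:monoid}
Let $K$ and $L$ be function fields of dimension $\ge3$ over uncountable algebraically closed fields.
If the monoids of isomorphism classes of central simple algebras over $K$ and over $L$,
under tensor product, are isomorphic, then $K^i\simeq L^i$.
\end{coro}

Both statements are false in dimension two (see Example~\ref{exam:surface}).
We do not know whether they hold over countable ground fields;
in particular, our proof does not apply to $\bar{\F}_p$, the case considered in \cite{BT}.

What we prove is that the pair $(B(K),S(K))$ determines the product \eqref{eqn:product};
the last step, from \eqref{eqn:product} to the field, is the theorem of \cite{OAI}.
Section~\ref{sect:proj} describes the underlying geometry and
Section~\ref{sect:ram} collects facts about ramification.
In Section~\ref{sect:linear} we determine the large linear subspaces of $S(K)$.
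These are used in Section~\ref{sect:reconstruction} to recover \eqref{eqn:product}
modulo a finite group, which is eliminated in Section~\ref{sect:unram}.

\section{Projective geometry and symbols}
\label{sect:proj}

Let $V$ be a finite-dimensional vector space. The cone of decomposable tensors in $\wedge^2V$
contains two kinds of maximal linear subspaces:
\begin{itemize}
\item the {\em stars} $a\wedge V$, for $a\in V\setminus 0$;
\item the spaces $\wedge^2V'$, for $V'\subset V$ of dimension three.
\end{itemize}
When $\dim V\ge 5$, the two kinds have different dimensions, and $\P(V)$ is recovered
as the set of stars. This idea underlies Chow's theorem on Grassmannians \cite{chow},
and we will follow it.

For a function field $F$ over an algebraically closed field of characteristic $\ne\ell$, put
$$
V(F):=F^\times/(F^\times)^\ell,
$$
written additively. We fix a primitive $\ell$-th root of unity and let
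$(a,b)\in B(F)$ be the symbol of $a,b\in V(F)$. It is bilinear and alternating,
and symbols span $B(F)$. The star of $a\neq 0$ is
$$
B_a:=\{(a,b)\,|\,b\in V(F)\}={\rm Ker}\left(\Br(F)\ra \Br(F(\sqrt[\ell]{a}))\right)\subset S(F).
$$

The Steinberg relations make the geometry of $S(F)$ much more complicated than that of a Grassmannian.
Already for $\ell=2$, it is a delicate problem to decide whether a finite
subgroup contained in $S(F)$ lies in a star, see \cite{CGV}, \cite{CT}.
Moreover, stars are no longer distinguished by their dimension:

\begin{exam}
\label{exam:surface}
Let $F$ be the function field of a surface over $k$. By de Jong's theorem \cite{dJ},
$S(F)=B(F)$. Thus the pair $(B(F),S(F))$ depends only on the cardinality of $k$.
For $K=F(t)$, we obtain a linear subspace $B(F)\subset S(K)$,
of the same dimension as a star. No subgroup of finite index in $B(F)$ lies in a star, since
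its residues along infinitely many divisors form infinite-dimensional spaces.
\end{exam}

We will single out the stars by their ramification, and then show that
$\psi$ respects this distinction. The outcome is:

\begin{thm}
\label{thm:linear}
Under the assumptions of Theorem~\ref{thm:main}, there exist a linear isomorphism
$\theta:V(L)\ra V(K)$ and an $\epsilon\in\F_\ell^\times$ such that
$$
\psi((b,c))=\epsilon\cdot(\theta b,\theta c),\quad\text{ for all }\,\, b,c\in V(L).
$$
\end{thm}

This will be combined with the following result.

\begin{thm} \cite[Section 1.1]{OAI}
\label{thm:oai}
Let $K/k$ and $L/l$ be function fields of dimension $\ge2$ over algebraically closed fields
of characteristic $\neq\ell$. Let $\theta:V(L)\ra V(K)$ be a linear isomorphism which induces an isomorphism
$\rK_2(L)/\ell\ra \rK_2(K)/\ell$. Then a scalar multiple of $\theta$ is induced by
an isomorphism of fields $\phi:L^i\ra K^i$ with $\phi(l)=k$.
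Such a $\phi$ is unique, up to powers of Frobenius in positive characteristic.
\end{thm}

\section{Ramification}
\label{sect:ram}

From now on, $k$ is uncountable, $X\subset \P^N$ is a normal projective variety
of dimension $n\ge3$ with function field $K$, and $U\subseteq X$ is its smooth locus.
Let $\cH$ be the projective space of hyperplanes in $\P^N$ and put $D_H:=X\cap H$.
A property holds for {\em general} $H$ if it holds on a dense open subset of $\cH$.
For general $H$, the divisor $D_H$ is normal and irreducible, and $U\cap H$ is a smooth open subset
of $D_H$, with complement of codimension $\ge2$.

A set of hyperplanes is {\em small} if it lies in a countable union of proper closed subsets of $\cH$.
A dense open subset is not small, and a set which is not small is Zariski dense.

A prime divisor $R$ on a normal variety with function field $F$ defines surjective homomorphisms
$$
\nu_R: V(F)\ra \F_\ell,\qquad \partial_R:B(F)\ra V(k(R)).
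$$
Classes in their kernels are {\em unramified} along $R$ and have restrictions
$a|_R\in V(k(R))$, resp. $\alpha|_R\in B(k(R))$. The map $a\mapsto a|_R$ is surjective, and
\begin{equation}
\label{eqn:residue}
\partial_R(a,b)=\nu_R(b)\cdot a|_R,\quad\text{ if }\,\,\nu_R(a)=0.
\end{equation}
By the approximation theorem, the $\nu_R$ are linearly independent. In particular,
only finitely many of them vanish on a given subgroup of finite index in $V(F)$.

We will use the following standard facts.

\begin{itemize}
\item[(P)] {\em Purity} (see \cite[Chapter 3]{CTS}).
If $U'$ is a smooth variety over $k$, the classes in $V(k(U'))$, resp. $B(k(U'))$,
unramified along all prime divisors of $U'$ form the group $\rH^1(U',\mu_\ell)$, resp. $\Br(U')[\ell]$.
Both groups are finite, the second being a quotient of $\rH^2(U',\mu_\ell)$.

\item[(R)] {\em Reciprocity.}
Let $R,D\subset X$ be prime divisors which meet transversally in $U$ at the generic point of
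a component $E$ of $R\cap D$. Let $\alpha\in B(K)$ be unramified along all other prime divisors containing $E$. Then
$$
\nu_E(\partial_R\alpha)+\nu_E(\partial_D\alpha)=0.
$$
If $\partial_D\alpha=0$, then $\partial_E(\alpha|_D)=(\partial_R\alpha)|_E$.

\item[(B)] {\em Bertini.}
Let $Z\subseteq X$ be an irreducible subvariety of dimension $\ge2$ and $A\subset V(k(Z))$ a finite subgroup.
For general $H$, the intersection $Z\cap H$ is irreducible and generically transversal, and
the restriction $A\ra V(k(Z\cap H))$ is defined and injective.
(Apply \cite[Th\'eor\`eme 6.3]{jou} to the cyclic covers given by the nonzero elements of $A$.)

\item[(L)] {\em Weak Lefschetz}, in the form due to Deligne
(see \cite[Lemma 3.3]{bei}, \cite[Section 3.4]{katz}).
Let $U'\subseteq U$ be a dense open subset. For general $H$, the map
$$
\rH^j(U',\mu_\ell)\ra \rH^j(U'\cap H,\mu_\ell)
$$
is bijective for $j<n-1$ and injective for $j=n-1$.
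\end{itemize}

Combining (R) and (B), we find that if $\partial_R\alpha=w\neq0$ then, for general $H$,
\begin{equation}
\label{eqn:section}
\partial_{D_H}\alpha=0\quad\text{ and }\quad \partial_E(\alpha|_{D_H})=w|_E\neq0,\quad\text{ where }\,\,E=R\cap H.
\end{equation}

The index enters only through the next lemma.

\begin{lemm}
\label{lemm:witt}
Let $\alpha,\alpha'\in S(K)$ and assume that $\partial_R\alpha=\partial_R\alpha'=u\ne0$. Then
$$
(\alpha-\alpha')|_R\in B_u.
$$
\end{lemm}

\begin{proof}
Over the completion $k(R)((\pi))$ we have $\alpha=\beta+(u,\pi)$, with $\beta\in B(k(R))$.
By the formula of Witt and Nakayama \cite[Theorem 5.15]{JW}, the index of this class is
$\ell$ times the index of $\beta$ over $k(R)(\sqrt[\ell]{u})$. Hence $\beta\in B_u$.
Similarly, $\alpha'=\beta'+(u,\pi)$ with $\beta'\in B_u$, and $(\alpha-\alpha')|_R=\beta-\beta'$.
\end{proof}

We call a subgroup $W\subseteq B(K)$ {\em mobile} if the set of $H$ such that
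$D_H$ is a prime divisor and $\partial_{D_H}(W)\neq 0$ is not small.

\begin{lemm}
\label{lemm:star}
Let $a,a'\in V(K)$ be nonzero and let $W\subseteq B_a$ be a subgroup of finite index.
\begin{enumerate}
\item For general $H$, we have $\partial_{D_H}(W)=\langle a|_{D_H}\rangle\neq0$. In particular, $W$ is mobile.
\item If $W\subseteq B_{a'}$, then $a$ and $a'$ are proportional.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $W=(a,V_0)$, with $V_0\subseteq V(K)$ of finite index. For general $H$, the functional
$\nu_{D_H}$ is nonzero on $V_0$, and (1) follows from \eqref{eqn:residue} and (B).
In case (2) we get $a|_{D_H}\in\langle a'|_{D_H}\rangle$, and apply (B) to $\langle a,a'\rangle$.
\end{proof}

\section{Linear spaces of Brauer classes}
\label{sect:linear}

In this section we prove a converse to Lemma~\ref{lemm:star}.

\begin{thm}
\label{thm:mobile}
Let $W\subseteq B(K)$ be a mobile subgroup contained in $S(K)$. Then there exists a nonzero $a\in V(K)$ such that
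\begin{enumerate}
\item $\partial_R(W)\subseteq\langle a|_R\rangle$, for every prime divisor $R\subset X$ with $\nu_R(a)=0$;
\item $W\cap B_a$ has finite index in $W$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a set $\cS$ of hyperplanes, which is not small, and classes $\beta_H\in W$, for $H\in\cS$, such that
$$
u_H:=\partial_{D_H}\beta_H\neq0.
$$
We may assume that all $H\in \cS$ have the properties of general hyperplanes listed at the beginning of Section~\ref{sect:ram}.
Let $C_H\subset D_H$ be the union of the prime divisors along which $u_H$ is ramified; each of them meets $U$.
We will show that, after shrinking $\cS$, the $u_H$ are restrictions of a single class on $X$.

\

{\em Step 1.}
Let $\alpha\in W$ and let $R\subset X$ be a prime divisor with $w:=\partial_R\alpha\neq0$.
We claim that for general $H\in\cS$, and $E=R\cap H$,
\begin{equation}
\label{eqn:alternative}
\text{ either }\quad E\subseteq C_H\quad\text{ or }\quad w|_E\in\langle u_H|_E\rangle .
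\end{equation}
Indeed, $\alpha$ is unramified along $D_H$, and Lemma~\ref{lemm:witt},
applied to $\beta_H+\alpha$ and $\beta_H$, gives $\alpha|_{D_H}\in B_{u_H}$.
It remains to take the residue along $E$, using \eqref{eqn:section} and \eqref{eqn:residue}.

\

{\em Step 2.}
Fix $H_0\in\cS$ and a component $C$ of $C_{H_0}$. We claim that
\begin{equation}
\label{eqn:incidence}
C\cap H\subseteq C_H,\quad\text{ for general }\,\,H\in\cS.
\end{equation}
Apply Step 1 to $\alpha=\beta_{H_0}$ and $R=D_{H_0}$, so that $w=u_{H_0}$.
If $E\subseteq C_H$, there is nothing to prove. Otherwise, let $P$ be a generic point of $C\cap H$.
Since $H$ is general, $P$ lies in $U$ and in the smooth locus of $C$, the hyperplane $H$ is transversal to $C$ at $P$, and
no other component of $C_{H_0}$ contains $P$. Thus $E$ is smooth at $P$ and
$$
\nu_P(w|_E)=\nu_C(w)\neq0.
$$
By \eqref{eqn:alternative}, $\nu_P(u_H|_E)\ne0$. On the other hand, the local ring of $D_H$ at $P$ is factorial;
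if $P$ were not in $C_H$, then $u_H$ would be represented by a unit in this ring. Hence $P\in C_H$.

\

{\em Step 3.}
After shrinking $\cS$, all $C_H$ lie in a fixed proper closed subset of $X$.

To see this, choose for each $H\in \cS$ a form $f_H$ on $\P^N$ which vanishes on $C_H$ but not on $D_H$.
A countable union of small sets is small, so we may assume that all $f_H$ have the same degree.
The pairs $t_H=(H,f_H)$ are then points of a variety.
Let $T$ be a closed subset of this variety which is minimal with the property that
$\{H\in\cS\,|\,t_H\in T\}$ is not small, and replace $\cS$ by this set.
Then $T$ is irreducible, the $t_H$ are dense in $T$, and $T$ dominates $\cH$. Put $m:=\dim T$ and
$$
Z:=\{((H,f),P)\in T\times X\,|\,P\in H,\,\, f(P)=0\}.
$$
The fibers of $Z\ra T$ over the points $t_H$ have dimension $\le n-2$. Replacing $T$ by an open subset
containing these points, we may assume that this holds for all fibers, so that
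$$
\dim Z\le m+n-2.
$$
Since $T$ dominates $\cH$, all fibers of $Z\ra X$ have dimension $\le m-1$.
Let $\Xi\subseteq X$ be the closure of the constructible set over which equality holds. Then $\dim\Xi\le n-1$.

Now let $C$ be a component of $C_{H_0}$, for any $H_0\in\cS$, and put $Z_C:=Z\cap(T\times C)$.
Note that $\dim C=n-2\ge1$.
By \eqref{eqn:incidence}, the proper map $Z_C\ra T$ has nonempty fibers of dimension $\ge n-3$ over a dense subset of $T$. Thus
$$
\dim Z_C\ge m+n-3=(m-1)+\dim C.
$$
It follows that the general fiber of $Z_C\ra C$ has dimension $m-1$, i.e., $C\subseteq\Xi$.

\

{\em Step 4.}
Put $U':=U\setminus\Xi$. By Step 3 and (P), $u_H\in\rH^1(U'\cap H,\mu_\ell)$.
By (L), for general $H\in\cS$ the class $u_H$ is the restriction of an element of the finite group $\rH^1(U',\mu_\ell)$.
Shrinking $\cS$ once more, we find a nonzero $a\in\rH^1(U',\mu_\ell)$ with
$$
u_H=a|_{D_H},\quad\text{ for all }\,\,H\in\cS.
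$$
Let $\nu_R(a)=0$ and let $w\in\partial_R(W)$ be nonzero. For general $H\in\cS$, we have $E\not\subseteq C_H$,
and \eqref{eqn:alternative} shows that $w|_E$ is a multiple of $(a|_R)|_E$.
Applying (B) to $\langle w,a|_R\rangle\subset V(k(R))$, we obtain (1).

Let $U''\ra U'$ be the connected \'etale cyclic cover defined by $a$. By (1), the pullback of every class in $W$
is unramified along all prime divisors of $U''$. Thus $W/(W\cap B_a)$ embeds into the finite group $\Br(U'')[\ell]$,
which proves (2).
\end{proof}

\section{Reconstruction of the multiplicative group}
\label{sect:reconstruction}

Let $\psi$ be as in Theorem~\ref{thm:main}. We also fix a normal projective model of $L$,
so that the results above apply to both fields. For $b,c\in V(L)$ and a prime divisor $R\subset X$, put
$$
[b,c]:=\psi((b,c)),\qquad W_b:=[b,V(L)],\qquad \tau_R(b,c):=\partial_R[b,c].
$$
We will use that
\begin{itemize}
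\item each $W_b$ is a subgroup of $B(K)$ contained in $S(K)$;
\item each $\tau_R$ is bilinear and alternating, and its values span the infinite-dimensional space $V(k(R))$.
\end{itemize}
The difficulty is that $\psi$ is not known to respect divisors. We must therefore deduce the mobility of $W_b$
from linear algebra. The following lemma is a linear form of B.~H.~Neumann's theorem on groups with bounded conjugacy classes \cite{neumann}.

\begin{lemm}
\label{lemm:bilinear}
Let $\tau:V\times V\ra Q$ be a bilinear map of vector spaces whose values span an infinite-dimensional space,
and $M\subseteq Q$ a subspace of finite codimension. Then $\tau$ takes a nonzero value in $M$.
\end{lemm}

\begin{proof}
Otherwise, the dimensions of all $\tau(b,V)$ and $\tau(V,c)$ are bounded by the codimension of $M$.
Choose $b_0$ such that $I:=\tau(b_0,V)$ has maximal dimension, and $c_1,\ldots,c_r$ such that the $\tau(b_0,c_j)$ span $I$.
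The subspace
$$
V_0:=\{b\,|\,\tau(b,c_j)=0\text{ for all }j\}
$$
has finite codimension. For $b\in V_0$, the space $\tau(b_0+b,V)$ contains $I$, hence equals $I$.
Thus $\tau(V_0,V)\subseteq I$, and the values of $\tau$ span a finite-dimensional space, a contradiction.
\end{proof}

\begin{lemm}
\label{lemm:one}
At least one of the groups $W_b$ is mobile.
\end{lemm}

\begin{proof}
Choose $R$ and $b,c$ such that $\alpha:=[b,c]$ has residue $w\neq0$ along $R$.
Let $H$ be general, so that \eqref{eqn:section} holds, and put $D=D_H$, $E=R\cap H$.
It suffices to show that $\partial_D(W_b)\ne0$ or $\partial_D(W_c)\neq0$.

Choose a linear functional $\mu$ on $V(k(E))$ with $\mu(w|_E)=1$ and put
$$
M:=\{u\in V(k(D))\,|\,\nu_E(u)=0,\,\,\mu(u|_E)=0\}.
$$
By Lemma~\ref{lemm:bilinear}, there exist $b',c'$ such that $u:=\tau_D(b',c')$ is a nonzero element of $M$.
Assume that $\partial_D(W_b)=\partial_D(W_c)=0$. Then the four classes
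$$
\beta_{ij}:=[b'+ib,c'+jc]\in S(K),\qquad i,j\in\{0,1\},
$$
all have residue $u$ along $D$. Since
$$
\alpha=(\beta_{11}-\beta_{10})-(\beta_{01}-\beta_{00}),
$$
Lemma~\ref{lemm:witt} gives $\alpha|_D\in B_u$. Then $w|_E=\partial_E(\alpha|_D)$ is a multiple of $u|_E$,
contradicting the choice of $\mu$.
\end{proof}

Recall that two subgroups are {\em commensurable} if their intersection has finite index in both.

\begin{lemm}
\label{lemm:all}
For every nonzero $b\in V(L)$ there is a unique line $A(b)=\langle a\rangle\subset V(K)$ such that
$W_b$ is commensurable with $B_a$. Moreover,
\begin{enumerate}
\item $\partial_R(W_b)\subseteq\langle a|_R\rangle$, whenever $\nu_R(a)=0$;
\item $\partial_{D_H}(W_b)=\langle a|_{D_H}\rangle\neq0$, for general $H$;
\item the map $A:\P(V(L))\ra\P(V(K))$ is a bijection.
\end{enumerate}
\end{lemm}

\begin{proof}
Assume first that $W_b$ is mobile. Theorem~\ref{thm:mobile} provides an $a$ satisfying (1), with
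$W_b\cap B_a$ of finite index in $W_b$. The subgroup
$$
W':=\psi^{-1}(B_a)\subseteq S(L)
$$
contains a subgroup of finite index in $B_b$, and is mobile, by Lemma~\ref{lemm:star}.
By Theorem~\ref{thm:mobile} for $L$, some star $B_{b'}$ contains a subgroup of finite index in $W'$,
and hence one of finite index in $B_b$. By Lemma~\ref{lemm:star}, $B_{b'}=B_b$.
Thus $W_b$ and $B_a$ are commensurable. The same lemma gives (2) and the uniqueness of $A(b)$,
and shows that nonproportional $b$, with $W_b$ mobile, give distinct lines.

Now assume that $b\neq0$ and that $W_b$ is not mobile. By Lemma~\ref{lemm:one}, there is a $c$ with $W_c$ mobile.
For $H$ outside a small set, $\tau_{D_H}(b,\cdot)=0$, and thus
$$
\partial_{D_H}(W_{b+c})=\partial_{D_H}(W_c).
$$
Hence $W_{b+c}$ is mobile and, by (2) and (B), $A(b+c)=A(c)$. Then $b$ is a nonzero multiple of $c$, so that $W_b=W_c$,
a contradiction.

We have shown that $A$ is everywhere defined and injective. Exchanging the roles of $K$ and $L$, we see that every $\psi^{-1}(B_a)$
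is commensurable with a star, i.e., $A$ is surjective.
\end{proof}

\begin{lemm}
\label{lemm:theta}
The map $A$ is induced by a linear isomorphism $\theta:V(L)\ra V(K)$.
\end{lemm}

\begin{proof}
Let $V_0\subset V(L)$ be a nonzero finite-dimensional subspace, and $D=D_H$ for general $H$.
The restriction to $D$ is injective on the span of the lines $A(b)$, $b\in V_0\setminus0$, and
each $\tau_D(b,\cdot)$ is a linear map of rank one, with image $A(b)|_D$.
If $b,b'\in V_0$ are not proportional, the corresponding maps have distinct images and their sum has rank one;
therefore they have the same kernel. It follows that
$$
\tau_D(b,c)=\lambda(c)\cdot\theta_0(b)|_D,\qquad b\in V_0,\quad c\in V(L),
$$
for a linear functional $\lambda$ and a linear map $\theta_0:V_0\ra V(K)$ such that $\theta_0(b)$ spans $A(b)$, for $b\ne0$.
A linear map with this last property is unique up to a scalar.
Normalizing these maps on a fixed nonzero vector, we glue them to an injective linear map $\theta$.
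It is surjective, by Lemma~\ref{lemm:all}.
\end{proof}

We use $\theta$ to identify $V(L)$ with $V:=V(K)$. We now have two products $V\times V\ra B(K)$,
namely $(b,c)$ and $[b,c]$. Let $V^R\subset V$ be the kernel of $\nu_R$.

\begin{prop}
\label{prop:residues}
There is an $\epsilon\in\F_\ell^\times$ such that
$$
\gamma(b,c):=[b,c]-\epsilon\cdot(b,c)\in\Br(U)[\ell],\quad\text{ for all }\,\,b,c\in V.
$$
\end{prop}

\begin{proof}
Fix a prime divisor $R\subset X$. By Lemma~\ref{lemm:all},
$$
\tau_R(b,c)\in\langle b|_R\rangle,\qquad b\in V^R,\quad c\in V.
$$
Thus $\tau_R(\cdot,c)$ induces an endomorphism of $V(k(R))$ for which every nonzero vector is an eigenvector, and
$$
\tau_R(b,c)=\lambda(c)\cdot b|_R,
$$
for some linear functional $\lambda$ on $V$. Given $c\in V^R$, choose $b\in V^R$ with $b|_R\notin\langle c|_R\rangle$.
Since $\lambda(c)\,b|_R=-\lambda(b)\,c|_R$, we get $\lambda(c)=0$. Hence $\lambda=\epsilon_R\nu_R$, for some $\epsilon_R\in\F_\ell$, and
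$$
\partial_R[b,c]=\epsilon_R\cdot\partial_R(b,c)
$$
on $V^R\times V$. Both sides are alternating and $V^R$ is a hyperplane, so that this holds on $V\times V$.
As $\tau_R\neq0$, we have $\epsilon_R\neq0$.

Let $D=D_H$ be general, and let $r,f$ be local equations of $R$ and $D$ at the generic point of $E=R\cap H$.
Among the prime divisors containing $E$, the class $[r,f]$ is ramified only along $R$ and $D$,
with residues $-\epsilon_R\cdot f|_R$ and $\epsilon_D\cdot r|_D$. By (R), $\epsilon_R=\epsilon_D$.
The same $D$ can be used for any two given divisors, so that $\epsilon_R$ is independent of $R$. It remains to apply (P).
\end{proof}

\section{Unramified classes}
\label{sect:unram}

The error term $\gamma$ has no residues. We will detect it by the index, using two lemmas.

\begin{lemm}
\label{lemm:nl}
Let $\delta\in B(K)$ be nonzero. Then there are infinitely many prime divisors $D\subset X$
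such that $\partial_D\delta=0$ and $\delta|_D\neq0$.
\end{lemm}

\begin{proof}
If $\delta$ is ramified along some prime divisor of $X$, use \eqref{eqn:section}. Otherwise, $\delta\in\Br(U)[\ell]$.
By Ji's Noether--Lefschetz theorem \cite[Theorem 1.1]{ji}, valid for normal projective varieties of dimension $\ge3$ in any characteristic,
the map $\Cl(X)\ra\Cl(D)$ is injective with torsion cokernel,
for all $D\in|\mathcal O_X(6)|$ outside a countable union of proper closed subsets.
We may assume that $D$ is normal, that $D^\circ:=D\cap U$ is smooth, with complement of codimension $\ge2$ in $D$,
and that (L) holds for $D^\circ\subset U$. We have an exact sequence
$$
0\ra\Pic(U)\ra\Pic(D^\circ)\ra Q\ra0,
$$
with $Q$ a torsion group. By (L) and the Kummer sequence,
$$
\Pic(U)[\ell]\ra\Pic(D^\circ)[\ell]\quad\text{ and }\quad \Pic(U)/\ell\ra\Pic(D^\circ)/\ell
$$
are surjective, resp. injective. By the snake lemma, $Q[\ell]=0$. Thus $Q/\ell=0$, and the second map is bijective.
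Comparing the sequence
$$
0\ra\Pic(U)/\ell\ra\rH^2(U,\mu_\ell)\ra\Br(U)[\ell]\ra0
$$
with its analog for $D^\circ$, and using (L) again, we find that $\Br(U)[\ell]$ injects into $\Br(D^\circ)\subseteq\Br(k(D))$.
\end{proof}

\begin{lemm}
\label{lemm:coset}
Let $F$ be a function field over $k$ and $\delta\in B(F)$ a nonzero class. Then every coset of a subgroup
of finite index $V_0\subseteq V(F)$ contains a nonzero $u$ with $\delta\notin B_u$.
\end{lemm}

\begin{proof}
Represent the coset by a nonconstant $h\in F$. Choose a countable algebraically closed field $k_0\subset k$
and a function field $F_0/k_0$ such that $F$ is the fraction field of $F_0\otimes_{k_0}k$,
and $h$ and $\delta$ are defined over $F_0$. For all $s\in k^\times$, we have
$$
h=\frac{1+sh}{h^{-1}+s}.
$$
For uncountably many $s$, the denominators lie in one and the same coset of $V_0$.
Choose two such values, $s$ and $t^{-1}$, which are algebraically independent over $k_0$.
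Since constants are $\ell$-th powers, the function
$$
u:=\frac{1+sh}{1+th^{-1}}
$$
lies in the coset of $h$. It vanishes along the geometric generic fiber $h=-1/s$,
with multiplicities which are powers of the characteristic exponent of $k$. Thus $u\neq0$ in $V(F)$.

Extend the homomorphism $k_0[s,t]\ra k_0$, $s,t\mapsto0$, to a place of $k$ with residue field $k_0$.
Its Gauss extension is a valuation of $F$ which is trivial on $F_0$ and has residue field $F_0$.
The residue of $u$ is $1$, so that $F(\sqrt[\ell]{u})$ embeds into the henselization of $F$.
If the Severi--Brauer variety of $\delta$ had a point over the henselization, it would have a point over $F_0$, by properness.
Hence $\delta\notin B_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We need to show that the alternating bilinear map
$$
\gamma:V\times V\ra\Br(U)[\ell]
$$
from Proposition~\ref{prop:residues} vanishes. Recall that its target is finite.
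Assume that $\delta:=\gamma(b,c)\neq0$.
The kernel of $\gamma(b,\cdot)$ has finite index in $V$. By Lemma~\ref{lemm:nl}, there is a prime divisor $D$ such that
$\delta|_D\neq0$ and $\nu_D$ does not vanish on this kernel. Changing $c$ by an element of the kernel,
and then $b$ by a multiple of $c$, we may assume that
$$
\nu_D(c)=1,\qquad\nu_D(b)=0.
$$
The set of $b'\in V^D$ with $\gamma(b',c)=\delta$ is a coset of a subgroup of finite index in $V^D$,
and its restriction to $D$ is such a coset in $V(k(D))$. By Lemma~\ref{lemm:coset}, we can choose $b'$ so that
$$
u:=b'|_D\neq0\quad\text{ and }\quad\delta|_D\notin B_u.
$$
But $[b',c]$ and $\epsilon\cdot(b',c)$ lie in $S(K)$, have the same residue $\epsilon u$ along $D$, and differ by $\delta$.
This contradicts Lemma~\ref{lemm:witt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:linear} and \cite{MS}, $\theta$ induces the isomorphism $\epsilon^{-1}\psi$ on $\rK_2/\ell$.
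Theorem~\ref{thm:oai} provides a $\phi$ such that $\psi$ is a scalar multiple of $\phi_*$.
If $\phi'$ is another such isomorphism, then $B_{\phi(b)}=B_{\phi'(b)}$, for all nonzero $b\in V(L)$.
By Lemma~\ref{lemm:star}, $\phi$ and $\phi'$ induce proportional maps on $V(L)$, and we apply the uniqueness statement in Theorem~\ref{thm:oai}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:monoid}]
A central simple algebra is determined by its Brauer class and its degree, and the group completion of the monoid is $\Br(K)\times\Q^\times_{>0}$.
An isomorphism of monoids thus induces an isomorphism of torsion subgroups $\psi:\Br(L)\ra\Br(K)$,
and an automorphism of the multiplicative monoid of degrees, i.e., a permutation of the primes.

Fix an odd prime $\ell$, different from both characteristics. Algebras of degree $\ell$ correspond to algebras of some prime degree $\ell'$.
Comparing the orders of differences of their Brauer classes, we find that $\ell'=\ell$. Hence
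$$
\psi(S(L))=S(K)-\chi,
$$
where $\chi\in B(K)$ is the class of the image of the matrix algebra of degree $\ell$.
Both $S(K)$ and $S(L)$ are stable under $-1$, so that $S(K)$ is stable under translation by $\delta:=2\chi$.
If $\delta\neq0$, Lemmas~\ref{lemm:nl} and \ref{lemm:coset} provide a divisor $D$ and a symbol $\alpha$ with
$\partial_D\delta=0$, $\partial_D\alpha=u\neq0$, and $\delta|_D\notin B_u$.
By Lemma~\ref{lemm:witt}, $\alpha+\delta\notin S(K)$, a contradiction. Thus $\chi=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

The main use of the cardinality of $k$ was in Step 3 of the proof of Theorem~\ref{thm:mobile},
where it bounds the degrees of the ramification divisors $C_H$ on a dense set of hyperplanes.
Over a countable field, we have no substitute for this bound. We expect that the result itself remains true:

\begin{conj}
Theorem~\ref{thm:main} holds over all algebraically closed fields of characteristic $\ne\ell$.
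\end{conj}

\end{document}
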